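\documentclass{amsart}
\usepackage{amsmath,amssymb,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pd}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mM}{\mathcal{M}}
\begin{document}
\title[Stability for the Kaup--Kupershmidt equation]{Orbital stability of solitons and breathers for the Kaup--Kupershmidt equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
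The Kaup--Kupershmidt equation is an integrable fifth order KdV equation which does not conserve the $L^2$-norm. We prove that its multi-solitons and multi-breathers with distinct spectral parameters are orbitally stable in $H^1$ under perturbations with bounded first moment. The proof uses Darboux transformations to remove the whole discrete spectrum, including the part which the perturbation creates near the origin. We also show that the soliton is not asymptotically stable.
\end{abstract}
\maketitle

\section{Introduction}
The Kaup--Kupershmidt equation
\begin{equation}\label{eq:KK}
\pd_tu+\pd_x^5u+10u\pd_x^3u+25\pd_xu\,\pd_x^2u+20u^2\pd_xu=0\quad\text{for $(t,x)\in\R^2$}
\end{equation}
goes back to \cite{Kaup,Kup}. It belongs to a family of fifth order KdV equations which occurs in the theory of long water waves. The other two integrable members of the family are the Lax equation and the Sawada--Kotera equation. For each $K>0$, equation \eqref{eq:KK} has the soliton $Q_K(x-K^4t)$, where
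\begin{equation}\label{eq:soliton}
Q_K(x)=\frac{3K^2}{2}\,\frac{1+2\cosh Kx}{(2+\cosh Kx)^2}\,.
\end{equation}

The Cauchy problem for this family is locally well-posed in $H^2$ by \cite{GKK,KP}. The Lax equation shares its conservation laws with the KdV equation, and these give the stability of multi-solitons (\cite{MS,KV}). For the Sawada--Kotera equation, spectral stability was studied in \cite{Wang}, and long time behavior was studied by inverse scattering in \cite{HT}. For \eqref{eq:KK}, multi-soliton formulas are found in \cite{AEU,Loris,MuV,Parker}, and the asymptotics of solitonless solutions in \cite{WZ}.

As far as we know, nonlinear stability for \eqref{eq:KK} has been open, even for the single soliton. The answer is not evident. The speed $K^4$ is also the phase velocity of a linear wave, and for other equations of the family, formal and numerical analysis predicts that such embedded solitons are only semi-stable (\cite{TYP}).

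In this paper we prove that multi-solitons and multi-breathers of \eqref{eq:KK} are orbitally stable in $H^1$ (Theorem~\ref{thm:stability}). The perturbation has to be small only in $H^1$. Its first moment must be bounded, but the bound is arbitrary, and there is no assumption on its scattering data. We also prove that every $H^2$ solution with finite first moment is bounded in $H^2$ uniformly in time (Theorem~\ref{thm:bound}), and that \eqref{eq:soliton} is not asymptotically stable (Theorem~\ref{thm:wobble}).

We compare solutions near a multi-soliton with solutions near $0$ by means of Darboux transformations. This way of proving stability is due to Merle and Vega \cite{MV}, and was developed in \cite{MP,KT} among others. Two features of \eqref{eq:KK} require new arguments.

First, the stability of the null solution is itself a problem. We have $\frac{d}{dt}\int u^2=5\int(\pd_xu)^3$, and the conserved mass and energy have no sign. They are coercive on the range of the Miura map of \cite{FG}, but an arbitrarily small perturbation can leave that range. We prove a Levinson theorem (Proposition~\ref{prop:Levinson}) which identifies the obstruction with finitely many zeros of a conserved function $a(k)$. These zeros may be arbitrarily close to $0$. We remove them as well, and control each removal by an estimate which uses only the positivity of a Gram matrix (Lemma~\ref{lem:sup}).

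Second, a soliton corresponds to an eigenvalue embedded in the continuous spectrum of the Lax operator. A perturbation can move the associated zero of $a(k)$ off the spectrum, and then the soliton becomes a breather. Hence we need estimates of the Darboux transformation which are uniform through this change (Proposition~\ref{prop:dress}).

Our constants depend on the number of zeros of $a(k)$, which is why the first moment appears. We do not know whether the assumption on the first moment can be dropped.

\section{Preliminaries}
We write $\mS$ for the real Schwartz functions on $\R$, and a prime for $\pd_x$. The symbol $O(|x|^{-\infty})$ stands for a function which, with all its derivatives, decays faster than any power at the end of $\R$ under consideration.

\subsection{Solitons and breathers}
Let
\[
\Sigma=\{k\ne0\mid|\arg k|\le\tfrac\pi3\}\,,\qquad\Gamma=\{k\ne0\mid\tfrac\pi6\le\arg k<\tfrac\pi3\}\,.
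\]
For $k\in\Gamma$, put $k^\flat=e^{-2\pi i/3}k$ and $k^\sharp=e^{2\pi i/3}k$. Then
\begin{equation}\label{eq:order}
\Re k>\Re k^\flat\ge0>\Re k^\sharp\,,
\end{equation}
and $\Re k^\flat=0$ exactly when $\arg k=\pi/6$.

Let $\bk=(k_1,\dots,k_N)\in\Gamma^N$ have distinct entries. Put $\lambda_j=k_j^3$ and $\eps_j=(2\Re k_j^\flat)^{1/2}$. A quantity with index $N+j$ always denotes the complex conjugate of the one with index $j$; for instance, $k^\flat_{N+j}=\overline{k_j^\flat}$. The $4N$ numbers $k_j$, $k_j^\flat$ $(1\le j\le2N)$ are distinct, and
\begin{equation}\label{eq:offdiag}
\lambda_j+\overline{\lambda_l}\ne0\quad\text{for $j\ne l$.}
\end{equation}
For $\bc\in(\C\setminus\{0\})^N$ and $1\le j,l\le2N$, let
\begin{equation}\label{eq:G0}
\varphi_j=e^{-k_jx}+\eps_jc_je^{-k_j^\flat x}\,,\qquad
G_{jl}=\int_x^\infty\varphi_j\overline{\varphi_l}\,dy+\delta_{jl}|c_j|^2\mathbf 1_{\{\eps_j=0\}}\,.
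\end{equation}
The matrix $G$ is positive definite because the exponentials are linearly independent. Define
\[
Q_{\bk,\bc}=\tfrac32(\log\det G)''\,,\qquad\mM(\bk)=\{Q_{\bk,\bc}\mid\bc\in(\C\setminus\{0\})^N\}\,,
\]
and $\mM(\bk)=\{0\}$ if $N=0$. These are the Gram determinant solutions of \eqref{eq:KK}; see \cite{Loris,MuV}. They evolve by $c_j(t)=c_j\exp\{9(k_j^5-(k_j^\flat)^5)t\}$, a fact which we will not need.

\begin{example}\label{ex:1}
Let $N=1$ and $k_1=Ke^{i\pi/6}/\sqrt3$. Then $\det G=|c_1|^4(1+2s+s^2/4)$ with $s=e^{-Kx}/(K|c_1|^2)$, so $\mM(\bk)$ consists of the translates of $Q_K$. If $\arg k_1>\pi/6$, then $Q_{\bk,\bc}$ is a breather. If $\arg k_j=\pi/6$ for all $j$, it is an $N$-soliton.
\end{example}

\subsection{The Lax pair and the Darboux transformation}
Let $L_u=\pd_x^3+2u\pd_x+u'$ and $q=u''+4u^2$. Equation \eqref{eq:KK} reads $\pd_tu=-L_uq$. If $u$ solves it and $L_u\psi=\lambda\psi$ for all $t$, then
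\begin{equation}\label{eq:Lax}
(L_u-\lambda)\bigl\{\pd_t\psi-9\lambda\psi''+q\psi'-(q'+12\lambda u)\psi\bigr\}=0\,.
\end{equation}
This is the Lax pair of \cite{Kaup}, in the form used in \cite{MuV}.

Put $\psi^{[2]}=\psi''+u\psi$ and $Y=(\psi,\psi',\psi^{[2]})^T$. Then $L_u\psi=\lambda\psi$ becomes
\begin{equation}\label{eq:system}
Y'=(T_\lambda-uS)Y\,,\qquad
T_\lambda=\begin{pmatrix}0&1&0\\0&0&1\\\lambda&0&0\end{pmatrix},\quad
S=\begin{pmatrix}0&0&0\\1&0&0\\0&1&0\end{pmatrix}.
\end{equation}
This system makes sense for $u\in L^1_{loc}$. Let $B_u(\phi,\psi)=\phi\psi^{[2]}-\phi'\psi'+\phi^{[2]}\psi$. Then
\begin{equation}\label{eq:B}
B_u(\phi,\psi)'=(\mu+\lambda)\phi\psi\quad\text{if $L_u\phi=\mu\phi$ and $L_u\psi=\lambda\psi$.}
\end{equation}

The next lemma is the binary Darboux transformation of \cite{Loris,MuV}. A proof is included in Appendix~\ref{app:Darboux}.
\begin{lemma}\label{lem:Darboux}
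Let $u$ be smooth, let $\Lambda$ be a constant diagonal matrix, and let $\Psi$ be a column vector with $L_u\Psi=\Lambda\Psi$. Let $\Omega(x)$ be symmetric and invertible, with
\[
\Omega'=\Psi\Psi^T\,,\qquad\Lambda\Omega+\Omega\Lambda=B_u(\Psi,\Psi^T)\,.
\]
Put $\tilde u=u+\frac32(\log\det\Omega)''$ and $\chi=\Omega^{-1}\Psi$.
\begin{enumerate}
\item $L_{\tilde u}\chi=-\Lambda\chi$ and $B_{\tilde u}(\chi,\chi^T)=\Lambda\Omega^{-1}+\Omega^{-1}\Lambda$.
\item If $L_u\phi=\mu\phi$, $\omega'=\Psi\phi$ and $(\Lambda+\mu)\omega=B_u(\Psi,\phi)$, then $\tilde\phi=\phi-\chi^T\omega$ satisfies $L_{\tilde u}\tilde\phi=\mu\tilde\phi$.
\end{enumerate}
\end{lemma}

\subsection{Jost solutions and conservation laws}\label{subsec:Jost}
Let $u$ be an element of $\mS$, or the product of such an element and $\mathbf 1_{(-\infty,X]}$. Let $k\in\Sigma$, $\lambda=k^3$ and $v_k=(1,k,k^2)^T$. The Jost solution $Y(x,k)=e^{kx}m(x,k)$ of \eqref{eq:system}, with first component $\psi(x,k)$, is defined by
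\begin{equation}\label{eq:Volterra}
m(x,k)=v_k-\int_{-\infty}^xe^{(x-y)(T_\lambda-k)}u(y)Sm(y,k)\,dy\,.
\end{equation}
See \cite{BDT} for the general theory. Let
\[
a_X(k)=\frac{(k^2,k,1)\,m(X,k)}{3k^2}\,,\qquad a(k)=a(k;u)=\lim_{X\to\infty}a_X(k)\,.
\]
We have $\pd_X(3k^2a_X)=-u(km_1+m_2)$, so that $a_X(k)=a(k;u\mathbf 1_{(-\infty,X]})$. We will use three facts.

(J1) Conjugation by $\diag(1,k,k^2)$ turns $T_\lambda$ into $k$ times a cyclic permutation, and $S$ into $S/k$. After this conjugation, the exponential in \eqref{eq:Volterra} has norm at most $1$. Hence $a$ is continuous on $\Sigma$ and holomorphic in its interior, $a(\bar k)=\overline{a(k)}$, and
\begin{equation}\label{eq:a-bound}
|a(k)-1|\le e^{\|u\|_{L^1}/|k|}-1\,.
\end{equation}
For each $\eta>0$, the restriction of $a$ to $\Sigma\cap\{|k|\ge\eta\}$ depends continuously on $u\in L^1$ in the uniform norm.

(J2) For $k\in\Sigma\cup\{0\}$ with $|k|\le1$, the exponential in \eqref{eq:Volterra} and its $k$-derivatives grow at most polynomially in $x-y$. Hence $m$ is smooth in $k$ up to $k=0$. It is bounded with its $k$-derivatives for $x\le0$, and they grow at most polynomially for $x\ge0$. In particular, $k^2a_X(k)$ is continuous up to $k=0$ and converges uniformly on this set as $X\to\infty$.

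(J3) Let $k$ be interior to $\Sigma$. Near $+\infty$ there is a basis of solutions $e^{px}(1+O(|x|^{-\infty}))$ with $p^3=k^3$ (see \cite[Chapter~3]{CL}). The coefficient of the one with $p=k$ in $\psi(\cdot,k)$ is $a(k)$. Near $-\infty$ we have $\psi=e^{kx}(1+O(|x|^{-\infty}))$, and every solution which is $O(|e^{kx}|)$ is a multiple of $\psi$.

Let
\[
M(u)=\int_\R u\,dx\,,\qquad E(u)=\int_\R\Bigl((u')^2-\frac83u^3\Bigr)dx\,.
\]
\begin{lemma}\label{lem:conserved}
\begin{enumerate}
\item If $u\in C^1(I;\mS)$ solves \eqref{eq:KK}, then $a(k;u(t))$ does not depend on $t$.
\item There are constants $d_1$, $d_2$ such that, for $u\in\mS$ and $\kappa\to+\infty$,
\begin{equation}\label{eq:trace}
\log a(\kappa)=-\frac{2M(u)}{3\kappa}-\frac{E(u)}{27\kappa^5}+\frac{F(u)}{81\kappa^7}+O(\kappa^{-8})\,,
\end{equation}
where $F(u)=\int_\R\{(u'')^2+d_1u(u')^2+d_2u^4\}\,dx$.
\end{enumerate}
\end{lemma}
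\begin{proof}
Let $\kappa>0$ and $\psi=\psi(\cdot,\kappa)$. By (J3), the expression in braces in \eqref{eq:Lax} equals $-9\kappa^5\psi$. Dividing by $e^{\kappa x}$ and letting $x\to+\infty$, we get $\pd_ta(\kappa)=0$. This proves (1) by analytic continuation.

By \eqref{eq:B}, $B_u(\psi,\psi)=2\kappa^3\int_{-\infty}^x\psi^2>0$. At a zero of $\psi$ the left-hand side would be $-(\psi')^2$, so $\psi>0$. Let $g=\psi^2/\int_{-\infty}^x\psi^2$ and $h=g-2\kappa$. Then $\int h=2\log a(\kappa)$, and the same identity reads
\begin{equation}\label{eq:g}
u=\frac{\kappa^3}{g}-w'-\frac{w^2}2\,,\qquad w=\frac{\psi'}{\psi}=\frac12\Bigl(g+\frac{g'}g\Bigr)\,.
\end{equation}
Since $\kappa^3/g-g^2/8=-h^3/(8g)-3\kappa h/4$, integration of \eqref{eq:g} gives
\begin{equation}\label{eq:alpha}
-M(u)-\frac{3\kappa}2\log a(\kappa)=\frac18\int_\R\Bigl(\frac{(g')^2}{g^2}+\frac{h^3}g\Bigr)dx\,.
\end{equation}
As $\kappa\to\infty$, the function $h$ has the usual WKB expansion in powers of $\kappa^{-1}$, valid in every $H^s$. Its coefficients are the differential polynomials obtained by solving \eqref{eq:g} recursively. The linearization of \eqref{eq:g} is $-4\kappa u=(3\kappa^2+3\kappa\pd_x+\pd_x^2)h$. Thus $h=-4u/(3\kappa)+O(\kappa^{-2})$, and the leading term of \eqref{eq:alpha} is $E(u)/(18\kappa^4)$. The part of \eqref{eq:alpha} which is quadratic in $u$ is
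\[
\frac12\int_\R\frac{\xi^2|\hat u(\xi)|^2}{9\kappa^4+3\kappa^2\xi^2+\xi^4}\,d\xi\,.
\]
Give $u$ weight $2$ and $\pd_x$ weight $1$. The coefficient of $\kappa^{-j}$ in \eqref{eq:alpha} is the integral of a density of weight $j+2$ without linear terms. Densities of weight $7$ are total derivatives. Those of weight $8$ reduce to $(u'')^2$, $u(u')^2$ and $u^4$, and the quadratic part shows that $(u'')^2$ has coefficient $-1/54$. This proves (2).
\end{proof}
In particular, $M$, $E$ and $F$ are conserved.

\section{Zeros of $a(k)$}
\subsection{Location of the zeros}
The zeros of $a$ lie in $\Gamma\cup\overline\Gamma$, where the bar denotes complex conjugation. More precisely, we have the following.
\begin{lemma}\label{lem:zeros}
Let $u$ be as in Section~\ref{subsec:Jost}.
\begin{enumerate}
\item If $|\arg k|<\pi/6$, then $a(k)\ne0$. In particular $a(r)>0$ for $r>0$.
\item $|a(re^{\pm i\pi/3})|^2\ge a(r)$ for $r>0$.
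\item Let $k\in\Gamma$ and $a(k)=0$. If $\arg k>\pi/6$, then $\psi=e^{k^\flat x}(c+O(|x|^{-\infty}))$ as $x\to+\infty$, with $c\ne0$. If $\arg k=\pi/6$, then $\psi$ and its derivatives decay exponentially.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:B},
\begin{equation}\label{eq:flux}
B_u(\psi,\bar\psi)=2\Re\lambda\int_{-\infty}^x|\psi|^2\,dy\,.
\end{equation}
Hence $Y$ cannot tend to $0$ at $+\infty$ unless $\Re\lambda=0$. If $|\arg k|<\pi/6$, the other two cube roots of $\lambda$ have negative real parts, so (1) follows from (J3). The first case of (3) follows in the same way from \eqref{eq:order}. If $\arg k=\pi/6$, then \eqref{eq:flux} vanishes identically. Its limit at $+\infty$ is $-3|k|^2|c|^2$, where $c$ is the coefficient of $e^{k^\flat x}$ in $\psi$. Thus $c=0$, and (3) is proved.

It suffices to prove (2) when $u=0$ for $x>X$. If $Y$ and $Z$ solve \eqref{eq:system}, then
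\[
W(Y,Z)=(Y_1Z_2-Y_2Z_1,\ Y_1Z_3-Y_3Z_1,\ Y_2Z_3-Y_3Z_2)^T
\]
solves \eqref{eq:system} with $-\lambda$ in place of $\lambda$. Let $k=re^{i\pi/3}$ and $Y=Y(\cdot,k)$. Since $\lambda=-r^3$ is real, $\bar Y$ is also a solution. We have $W(v_k,v_{\bar k})=(\bar k-k)v_r$, and therefore $W(Y,\bar Y)=(\bar k-k)Y(\cdot,r)$. For $x>X$, write
\[
Y=a(k)e^{kx}v_k+\beta e^{\bar kx}v_{\bar k}+\gamma e^{-rx}v_{-r}\,.
\]
Comparing the coefficients of $e^{rx}$, we get $|a(k)|^2-|\beta|^2=a(r)$.
\end{proof}

\subsection{A Levinson theorem}
For $u\in\mS$, let $f$ be the solution of
\begin{equation}\label{eq:Sch}
f''+\tfrac12uf=0
\end{equation}
which tends to $1$ at $-\infty$. By Sturm's theorem, the number $n(u)$ of its zeros is the number of negative eigenvalues of $-\pd_x^2-u/2$. The Bargmann bound on the line (see \cite{Klaus}) states that
\begin{equation}\label{eq:Bargmann}
n(u)\le1+\frac12\int_\R|x||u|\,dx\,.
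\end{equation}

We call $u$ \emph{non-resonant} if $f'(+\infty)\ne0$. Such potentials are dense in $\mS$. Indeed, let $u$ be resonant, let $0<\phi\in\mS$, and let $f_s$ correspond to $u+s\phi$. Then $f_s'(+\infty)f(+\infty)=-\frac s2\int\phi ff_s$, which is nonzero for small $s\ne0$.

\begin{proposition}\label{prop:Levinson}
Let $u\in\mS$. Then $3k^2a(k)\to2f'(+\infty)^2$ as $k\to0$ in $\Sigma$. If $u$ is non-resonant, then $a$ has exactly $n(u)$ zeros in $\Gamma$, counted with multiplicity.
\end{proposition}
\begin{proof}
Let $f_1$ be the solution of \eqref{eq:Sch} with $f_1-(x-X)\to0$ at $-\infty$, so that $ff_1'-f'f_1=1$. The product of two solutions $f$, $\tilde f$ of \eqref{eq:Sch} lies in the kernel of $L_u$, and $(f\tilde f)^{[2]}=2f'\tilde f'$. Since $\lambda=k^3$, the first three Taylor coefficients of $e^{-kX}\psi(x,k)$ at $k=0$ lie in that kernel. Their behavior at $-\infty$ identifies them as $f^2$, $ff_1$ and $f_1^2/2$. By (J2),
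\begin{equation}\label{eq:low}
3k^2a_X(k)=2(f')^2+2kf'(f+f_1')+k^2\{f^2+(ff_1)'+(f_1')^2\}+O(|k|^3)\,.
\end{equation}
Here the functions are evaluated at $x=X$, and the error is uniform for $X$ bounded above. Together with (J2), this proves the first assertion.

Let $Z(X)$ be the number of zeros of $a_X$ in the sector $\Sigma_+=\{k\ne0\mid0\le\arg k\le\pi/3\}$. By Lemma~\ref{lem:zeros} they lie in $\Gamma$, and none is on the boundary rays of $\Sigma_+$. Let
\[
n(X)=\#\{x\le X\mid f(x)=0\}+\mathbf 1_{\{f(X)f'(X)<0\}}\,.
\]
We show that $Z(X)-n(X)$ is constant near every $X_0\in[-\infty,\infty)$.

Suppose $f'(X_0)\ne0$. Then \eqref{eq:low} and \eqref{eq:a-bound} keep the zeros away from $0$ and $\infty$, so $Z$ is constant near $X_0$. The function $n(X)$ is constant near $X_0$ too, also when $f(X_0)=0$.

Suppose $f'(X_0)=0$. We include here the case $X_0=-\infty$, where $f=1$ and $a_{X_0}=1$. As $X\to X_0$, we have $f_1'(X)\to1/f(X_0)$ and $(ff_1)'(X)\to1$. Put $s=f(X_0)+1/f(X_0)$, so that $|s|\ge2$, and put $\theta=f'(X)$. By \eqref{eq:low},
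\[
3k^2a_X(k)=2\theta^2+2s\theta k+(s^2-1)k^2+o(\theta^2+|k|^2)\quad\text{as $(X,k)\to(X_0,0)$.}
\]
The quadratic polynomial on the right has the roots
\[
k=\theta\,\frac{-s\pm i\sqrt{s^2-2}}{s^2-1}\,.
\]
If $s\theta>0$, they have negative real parts. If $s\theta<0$, one of them has argument in $[\arctan(1/\sqrt2),\pi/4)$ and the other is its conjugate.

Fix a small $\eta>0$ and let $X$ be close to $X_0$. The modulus of the polynomial is at least $c(\theta^2+|k|^2)$ on the boundary of $\Sigma_+\cap\{|k|\le\eta\}$. By Rouch\'e's theorem, $a_X$ has one zero in this set if $s\theta<0$, and none if $s\theta>0$. It clearly has none if $\theta=0$. The number of zeros with $|k|>\eta$ is constant near $X_0$. Since $s$ has the sign of $f(X)$, it follows that $Z(X)-n(X)$ is constant near $X_0$, and that it vanishes near $-\infty$.

Thus $Z(X)=n(X)$ for all $X$. If $u$ is non-resonant, then $n(X)=n(u)$ for large $X$. By (J1), (J2), Lemma~\ref{lem:zeros} and the first assertion, $Z(X)$ is the number of zeros of $a$ in $\Gamma$ for large $X$.
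\end{proof}

\section{Removal and addition of zeros}
\subsection{Removal of zeros}
Let $b\in\mS$, and let $\bk\in\Gamma^N$ have distinct entries. We call $u$ a \emph{$\bk$-dressing of $b$} if
\[
u=b+\tfrac32(\log\det G)''\,,
\]
where $G(x)$ is a positive definite Hermitian matrix with $G_{N+j,N+j}=G_{jj}$, and there is $\Phi=(\varphi_1,\dots,\varphi_{2N})^T$ with $\varphi_{N+j}=\overline{\varphi_j}$ such that
\begin{gather}
\label{eq:dress1}
L_b\varphi_j=-\lambda_j\varphi_j\,,\qquad G'=-\Phi\Phi^*\,,\qquad(\lambda_j+\overline{\lambda_l})G_{jl}=B_b(\varphi_j,\overline{\varphi_l})\,,\\
\label{eq:dress2}
G_{jj}\asymp e^{-2\Re k_jx}\text{ as $x\to-\infty$,}\qquad G_{jj}\asymp e^{-2\Re k_j^\flat x}\text{ as $x\to+\infty$.}
\end{gather}
Then $G\ge\int_x^\infty\Phi\Phi^*\,dy$. If $R_{mn}=(\pd_x^m\Phi)^*G^{-1}\pd_x^n\Phi$, then
\begin{equation}\label{eq:R}
u-b=-\tfrac32(2\Re R_{01}+R_{00}^2)\,,\qquad R_{mn}'=R_{m+1,n}+R_{m,n+1}+R_{m0}R_{0n}\,.
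\end{equation}
By \eqref{eq:G0}, $Q_{\bk,\bc}$ is a $\bk$-dressing of $0$. For $p\in\Gamma$, let
\[
\beta(k;p)=\frac{(k-p)(k-\bar p)}{(k+p)(k+\bar p)}\,,\qquad A(k;p)=\frac{\beta(k;p)}{\beta(k;p^\flat)}\,.
\]
In $\Sigma$, the function $A(\cdot;p)$ has no poles, and its only zeros are simple ones at $p$ and $\bar p$. Also $A(0;p)=1$.

\begin{lemma}\label{lem:removal}
\begin{enumerate}
\item Let $u\in\mS$, and let $k_1,\dots,k_N$ be distinct zeros of $a(\cdot;u)$ in $\Gamma$. Then $u$ is a $\bk$-dressing of some $b\in\mS$, and
\begin{equation}\label{eq:factor}
a(k;u)=a(k;b)\prod_{j=1}^NA(k;k_j)\,.
\end{equation}
\item $Q_{\bk,\bc}\in\mS$, and \eqref{eq:factor} holds with $u=Q_{\bk,\bc}$ and $b=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $p_j$ be distinct numbers with $p_j+p_l\ne0$ for all $j$, $l$. The Cauchy matrix $C=(1/(p_j+p_l))$ is invertible, and
\begin{equation}\label{eq:Cauchy}
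1-\sum_{j,l}\frac{(C^{-1})_{jl}}{p_l+\kappa}=\prod_j\frac{\kappa-p_j}{\kappa+p_j}\,.
\end{equation}
Indeed, both sides have at most simple poles at $-p_j$, vanish at $p_j$, and tend to $1$ at infinity.

Let $\Psi$ have the entries $\psi(\cdot,k_j)$, $1\le j\le2N$. Let $\Omega=\int_{-\infty}^x\Psi\Psi^T$ and $\Lambda=\diag(\lambda_j)$, and let $J$ be the matrix which exchanges the indices $j$ and $N+j$. The entries of $\Psi$ belong to distinct eigenvalues, so $J\Omega=\int_{-\infty}^x\bar\Psi\Psi^T$ is positive definite. By \eqref{eq:B}, Lemma~\ref{lem:Darboux} applies. Put
\[
b=u+\tfrac32(\log\det\Omega)''\,,\qquad\Phi=\Omega^{-1}\Psi\,,\qquad G=\Omega^{-1}J\,.
\]
Then $b$ is real, $\bar\Phi=J\Phi$, $\bar G=JGJ$, and \eqref{eq:dress1} follows from Lemma~\ref{lem:Darboux}(1).

Near $-\infty$, let $\Delta=\diag(e^{k_jx})$. Then $\Delta^{-1}\Omega\Delta^{-1}=C+O(|x|^{-\infty})$, with $p_j=k_j$. Near $+\infty$, let the $j$-th diagonal entry of $\Delta$ be the leading term $ce^{k_j^\flat x}$ of Lemma~\ref{lem:zeros}(3) if $\eps_j>0$, and let it be $1$ if $\eps_j=0$. Up to $O(|x|^{-\infty})$, the matrix $\Delta^{-1}\Omega\Delta^{-1}$ is then constant and block diagonal. One block is the Cauchy matrix of the $k_j^\flat$ with $\eps_j>0$. The other is $(\int_\R\Psi_j\Psi_l)$ over the indices with $\eps_j=\eps_l=0$. Both are invertible. Hence $b\in\mS$ and \eqref{eq:dress2} holds.

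Let $\kappa>0$. Apply Lemma~\ref{lem:Darboux}(2) with $\phi=\psi(\cdot,\kappa)$ and $\omega=\int_{-\infty}^x\Psi\phi$. By \eqref{eq:Cauchy},
\[
\lim_{x\to-\infty}e^{-\kappa x}\tilde\phi=\prod_{j=1}^N\beta(\kappa;k_j)\,,\qquad
\lim_{x\to+\infty}e^{-\kappa x}\tilde\phi=a(\kappa;u)\prod_{j=1}^N\beta(\kappa;k_j^\flat)\,.
\]
In the second limit, the indices with $\eps_j=0$ do not contribute, and $\beta(\kappa;k_j^\flat)=1$ for them. By (J3) and analytic continuation, we obtain \eqref{eq:factor}.

For (2), apply Lemma~\ref{lem:Darboux} to the zero potential, with $(\Psi,\Omega,\Lambda)$ replaced by $(\Phi,-GJ,-\Lambda)$ from \eqref{eq:G0}. Take $\phi=e^{\kappa x}$ with $\kappa>\max|k_j|$, and $\omega=\int_{-\infty}^x\Phi\phi$. The computation above applies with the exponents $-k_j$ and $-k_j^\flat$. It shows that $Q_{\bk,\bc}\in\mS$, and that the limits of $e^{-\kappa x}\tilde\phi$ are $\prod\beta(\kappa;k_j)^{-1}$ at $-\infty$ and $\prod\beta(\kappa;k_j^\flat)^{-1}$ at $+\infty$.
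\end{proof}

In the situation of Lemma~\ref{lem:removal}, Proposition~\ref{prop:Levinson} shows that $b$ is non-resonant if and only if $u$ is. Moreover, \eqref{eq:trace} and \eqref{eq:factor} give
\begin{equation}\label{eq:ME}
M(u)-M(b)=6\sum_{j=1}^N\Re(k_j-k_j^\flat)\,,\qquad
E(u)-E(b)=\frac{108}5\sum_{j=1}^N\Re\bigl(k_j^5-(k_j^\flat)^5\bigr)\,.
\end{equation}

\subsection{A uniform bound for dressings}
The next bound holds for every background, and for every position of the zero in $\Gamma$.
\begin{lemma}\label{lem:sup}
There is an absolute constant $C$ such that, if $N=1$ and $u$ is a $k_1$-dressing of $b$, then
\[
\|u\|_{L^\infty}\le C(\|b\|_{L^\infty}+|k_1|^2)\,.
\]
\end{lemma}
\begin{proof}
By scaling we may assume $\|b\|_{L^\infty}+|k_1|^2=1$. By \eqref{eq:R}, it suffices to bound $R_{00}$ and $R_{11}$. For $v\in\C^2$ let $\phi=v^*\Phi$. Then
\[
R_{mm}=\sup_{v\ne0}\frac{|\pd_x^m\phi(x)|^2}{v^*G(x)v}\,,\qquad v^*G(x)v\ge\int_x^{x+1}|\phi|^2\,dy\,.
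\]
So we need only show
\begin{equation}\label{eq:obs}
|\phi(x)|^2+|\phi'(x)|^2\le C\int_x^{x+1}|\phi|^2\,dy\,.
\end{equation}

Let $\zeta=(L_b+\overline{\lambda_1})\phi$. Then $(L_b+\lambda_1)\zeta=0$. By \eqref{eq:system}, $U=(\phi,\phi',\phi^{[2]},\zeta,\zeta',\zeta^{[2]})$ solves a linear first order system whose coefficients are bounded and affine in $b$, $\lambda_1$, $\overline{\lambda_1}$.

If \eqref{eq:obs} fails, there is a sequence of such systems on $[0,1]$ with solutions satisfying $|U(0)|=1$ and $\|\phi\|_{L^2(0,1)}\to0$. Along a subsequence, $\lambda_1$ converges, $b$ converges weakly-$*$ in $L^\infty$, and $U$ converges uniformly. The limit solves a system of the same form, with $|U(0)|=1$ and $\phi=0$. The equations then show in turn that $\phi'$, $\phi^{[2]}$, $\zeta$, $\zeta'$ and $\zeta^{[2]}$ vanish. This is a contradiction.
\end{proof}

\subsection{Dressings of small potentials}
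\begin{proposition}\label{prop:dress}
Let $\bk^0\in\Gamma^N$ have distinct entries. There are $\delta_0>0$ and $C$ with the following property. Let $b\in\mS$ and $\bk\in\Gamma^N$ satisfy $\|b\|_{H^1}+|\bk-\bk^0|\le\delta\le\delta_0$, and let $u$ be a $\bk$-dressing of $b$. Then
\[
\dist_{H^1}(u,\mM(\bk^0))\le C\delta^{1/4}\,.
\]
\end{proposition}
\begin{proof}
All constants below depend only on $\bk^0$.

\emph{Step 1: exponential solutions.} Let $p\in\{k_j,k_j^\flat,k_j^\sharp\}$. The function $e_p=\exp(-px+\int_0^xh_p)$ solves $L_be_p=-p^3e_p$ if $h=h_p$ satisfies
\[
h''-3ph'+3p^2h=2pb-b'-2bh-3hh'+3ph^2-h^3\,.
\]
The characteristic roots of the left-hand side are $p-pe^{\pm2\pi i/3}$. By \eqref{eq:order}, their real parts are bounded away from $0$. Hence the left-hand side is invertible from $H^2$ to $L^2$, and the contraction principle gives a solution with $\|h_p\|_{H^2}\lesssim\delta$.

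Let $\eta_0=|b|+\sum_p(|h_p|+|h_p'|)$, and let $\eta=\eta_0+e^{-c|\cdot|}*\eta_0$ with a small $c>0$. Then $\|\eta\|_{L^2}+\|\eta\|_{L^\infty}\lesssim\delta$, and
\begin{equation}\label{eq:Be}
B_b(e_p,\overline{e_q})=e_p\overline{e_q}\,\bigl(p^2-p\bar q+\bar q^2+O(\eta)\bigr)\,.
\end{equation}
Write $e_j$ and $e_j^\flat$ for $e_p$ with $p=k_j$ and $p=k_j^\flat$. Since $\varphi_j\in L^2(0,\infty)$, the growing solution with $p=k_j^\sharp$ does not occur in $\varphi_j$. Thus $\varphi_j=\alpha_je_j+\beta_je_j^\flat$ for some constants $\alpha_j$, $\beta_j$.

\emph{Step 2: the entries of $G$.} Let $j\ne l$. By \eqref{eq:offdiag}, \eqref{eq:dress1} and \eqref{eq:Be}, the entry $G_{jl}$ is obtained from $\varphi_j\overline{\varphi_l}$ by replacing each product $e_p\overline{e_q}$ with
\begin{equation}\label{eq:prim}
e_p\overline{e_q}\,\Bigl(\frac1{p+\bar q}+O(\eta)\Bigr)\,.
\end{equation}

On the diagonal we cannot divide by $2\Re\lambda_j$, which may be small or zero. Instead we write
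\[
G_{jj}=|\alpha_j|^2\int_x^\infty|e_j|^2+2\Re\Bigl(\alpha_j\overline{\beta_j}\int_x^\infty e_j\overline{e_j^\flat}\Bigr)+G_j^\flat\,.
\]
Integration by parts shows that the two integrals have the form \eqref{eq:prim}. By \eqref{eq:B}, their products with $2\Re\lambda_j$ are $B_b(e_j,\overline{e_j})$ and $B_b(e_j,\overline{e_j^\flat})$. Let
\[
\nu_j=2\Re\bigl((k_j^\flat)^2\bigr)-|k_j|^2\,,\qquad
P_j=\nu_j^{-1}B_b(e_j^\flat,\overline{e_j^\flat})=|e_j^\flat|^2(1+O(\eta))\,.
\]
Here $\nu_j\le-2|k_j|^2$ and $2\Re\lambda_j=\eps_j^2\nu_j$. Hence \eqref{eq:dress1} gives
\[
\eps_j^2G_j^\flat=|\beta_j|^2P_j\,.
\]
If $\eps_j>0$, put $\gamma_j=\beta_j/\eps_j$. If $\eps_j=0$, then $\beta_j=0$, the function $G_j^\flat$ is the constant $G_{jj}(+\infty)$, and $P_j$ is a positive constant by \eqref{eq:B}. In that case put $\gamma_j=(G_j^\flat/P_j)^{1/2}$. In both cases,
\[
\varphi_j=\alpha_je_j+\eps_j\gamma_je_j^\flat\,,\qquad G_j^\flat=|\gamma_je_j^\flat|^2(1+O(\eta))\,.
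\]
The growth rates \eqref{eq:dress2} imply $\alpha_j\ne0$ and $\gamma_j\ne0$.

\emph{Step 3: normalization.} Let
\[
\Delta_j=(|\alpha_je_j|^2+|\gamma_je_j^\flat|^2)^{1/2}\,,\qquad z_j=\alpha_je_j/\Delta_j\,,\qquad y_j=\gamma_je_j^\flat/\Delta_j\,.
\]
Then $(z_j,y_j)$ lies on the unit sphere $\mathbb S^3\subset\C^2$. By Step 2, $G_{jl}/(\Delta_j\Delta_l)=H_{jl}+O(\eta)$, where
\[
H_{jl}(\bk,z,y)=\frac{z_j\overline{z_l}}{k_j+\overline{k_l}}+\frac{\eps_lz_j\overline{y_l}}{k_j+\overline{k_l^\flat}}+\frac{\eps_jy_j\overline{z_l}}{k_j^\flat+\overline{k_l}}+\frac{\eps_j\eps_l}{k_j^\flat+\overline{k_l^\flat}}\,y_j\overline{y_l}\,,
\]
and the last fraction means $1$ when $j=l$. For $m\le2$ we also have
\[
\pd_x^m\varphi_j/\Delta_j=(-k_j)^mz_j+(-k_j^\flat)^m\eps_jy_j+O(\eta)\,.
\]

The matrix $H$ is the Gram matrix in $L^2(0,\infty)$ of the functions $z_je^{-k_jx}+\eps_jy_je^{-k_j^\flat x}$, plus $\diag(|y_j|^2\mathbf 1_{\{\eps_j=0\}})$. Since the exponents are distinct, $H$ is positive definite at every point of $(\mathbb S^3)^N$. It is Lipschitz in $k_j$, $\eps_j$, $z_j$ and $y_j$, so by compactness it is uniformly positive for $\bk$ near $\bk^0$.

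By \eqref{eq:R}, $u-b$ and $(u-b)'$ are polynomials in the $R_{mn}$ with $m,n\le2$. Therefore
\begin{equation}\label{eq:F}
\pd_x^i(u-b)(x)=F_i(\bk,z(x),y(x))+O(\eta(x))\quad\text{for $i=0$, $1$,}
\end{equation}
where the $F_i$ are explicit functions, Lipschitz in $k_j$, $\eps_j$, $z_j$ and $y_j$. For $b=0$, formula \eqref{eq:F} holds without error.

The $F_i$ do not change when $(z_j,y_j)$ is multiplied by a unimodular number. So they depend on $(z,y)$ only through the points $\zeta_j=z_j/y_j$ $(1\le j\le N)$ of the Riemann sphere. If $z_jy_j=0$ for every $j$, then the corresponding $\log\det G$ for $b=0$ is affine in $x$, and so $F_i=0$. Consequently
\begin{equation}\label{eq:Fbound}
|F_i|\lesssim\sum_{j=1}^N|z_jy_j|\,.
\end{equation}

\emph{Step 4: choice of the multi-soliton.} We have $\zeta_j'/\zeta_j=-(k_j^0-k_j^{0\flat})+O(\delta)$, and $\Re(k_j^0-k_j^{0\flat})>0$. Hence $|\zeta_j(x_j)|=1$ at a unique point $x_j$. For $Q_{\bk^0,\bc}$, the corresponding function is $\zeta_j^0(x)=c_j^{-1}e^{-(k_j^0-k_j^{0\flat})x}$. Choose $c_j$ so that $\zeta_j^0(x_j)=\zeta_j(x_j)$.

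Then $|z_jy_j|\lesssim e^{-c|x-x_j|}$ for both $u$ and $Q_{\bk^0,\bc}$. The spherical distance between $\zeta_j(x)$ and $\zeta_j^0(x)$ is $O(\delta|x-x_j|e^{-c|x-x_j|})$. Also $|\eps_j-\eps_j^0|\lesssim\delta^{1/2}$. By \eqref{eq:F} and \eqref{eq:Fbound},
\[
|\pd_x^i(u-b-Q_{\bk^0,\bc})|\lesssim\eta+\min\Bigl\{\delta^{1/2},\sum_{j=1}^Ne^{-c|x-x_j|}\Bigr\}\quad\text{for $i=0$, $1$.}
\]
The $L^2$-norm of the right-hand side is $O(\delta^{1/4})$.
\end{proof}

\begin{remark}\label{rem:cont}
Take $b=0$ in \eqref{eq:F} and \eqref{eq:Fbound}. Dominated convergence shows that $Q_{\bk,\bc}$ depends continuously on $(\bk,\bc)$ in $H^1$ and in $L^1((1+|x|)dx)$.
\end{remark}

\section{Stability}
\subsection{Stability of the null solution}
We first bound a potential by conserved quantities alone.
\begin{proposition}\label{prop:apriori}
Let $u\in\mS$ be non-resonant, and let $\sigma>0$. Suppose that $a(\cdot;u)$ has at most $n$ zeros in $\Gamma$, that they all satisfy $|k|\le\sigma$, and that $|M(u)|\le\sigma$ and $|E(u)|\le\sigma^5$. Then
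\[
\|u\|_{L^2}^2\le C_n\sigma^3\,,\qquad\|u'\|_{L^2}^2\le C_n\sigma^5\,,
\]
where $C_n$ depends only on $n$.
\end{proposition}

The proof needs a substitute for the conservation of the $L^2$-norm. It comes from the Miura map $v\mapsto v'-v^2/2$ of \cite{FG}, whose range is described by the positivity of a Schr\"odinger operator (\cite{KPST}).
\begin{claim}\label{cl:L2}
Let $u\in\mS$, $P=\|u\|_{L^\infty}$ and $\mu=|M(u)|+n(u)\sqrt P$. Then
\[
\|u\|_{L^2}^2\lesssim\sqrt\mu\,\|u'\|_{L^2}+P\mu\,.
\]
\end{claim}
\begin{proof}
We may assume $P>0$. Let $\mathcal Z$ be the set of zeros of $f$ in \eqref{eq:Sch}, and let $\mathcal Q(\phi)=\int((\phi')^2-u\phi^2/2)$. On each component of $\R\setminus\mathcal Z$ we have $\mathcal Q(\phi)=\int f^2((\phi/f)')^2$ for test functions $\phi$. Hence $\mathcal Q(\phi)\ge0$ for all $\phi\in H^1$ which vanish on $\mathcal Z$.

Let $\theta=\frac\pi2\min\{1,\sqrt P\dist(x,\mathcal Z)\}$ and $I=\{\theta<\pi/2\}$. For $\phi\in H^1$,
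\[
\mathcal Q(\phi)=\mathcal Q(\phi\sin\theta)+\mathcal Q(\phi\cos\theta)-\int(\theta')^2\phi^2\ge-3P\int_I\phi^2\,.
\]
Put $V=6P\mathbf 1_I$. Then $\int V\le12n(u)\sqrt P$ and $-\pd_x^2-(u-V)/2\ge0$. So the solution $\tilde f$ of \eqref{eq:Sch} for the potential $u-V$, with $\tilde f(-\infty)=1$, is positive.

The function $v=-2\tilde f'/\tilde f$ is $O(|x|^{-1})$ at infinity, and $u=v'-v^2/2+V$. Integration gives $\|v\|_{L^2}^2=2\int V-2M(u)\lesssim\mu$. Finally,
\[
\|u\|_{L^2}^2=\int u\Bigl(v'-\frac{v^2}2+V\Bigr)\le\|u'\|_{L^2}\|v\|_{L^2}+\frac P2\|v\|_{L^2}^2+P\int V\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:apriori}]
By scaling we may take $\sigma=1$. Constants may depend on $n$.

Remove the zeros one at a time by Lemma~\ref{lem:removal} with $N=1$. We arrive at a non-resonant $b\in\mS$ such that $a(\cdot;b)$ has no zeros. By \eqref{eq:ME}, $|M(b)|+|E(b)|\lesssim1$, and by Proposition~\ref{prop:Levinson}, $n(b)=0$.

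Let $P=\|b\|_{L^\infty}$ and $D=\|b'\|_{L^2}$. By Claim~\ref{cl:L2} and the definition of $E$,
\[
\|b\|_{L^2}^2\lesssim D+P\,,\qquad D^2\le|E(b)|+\tfrac83P\|b\|_{L^2}^2\lesssim1+P(D+P)\,.
\]
Thus $D\lesssim1+P$, and $P^2\le\|b\|_{L^2}D\lesssim(1+P)^{3/2}$. Hence $P\lesssim1$.

Applying Lemma~\ref{lem:sup} at most $n$ times, we get $\|u\|_{L^\infty}\lesssim1$. Since $n(u)\le n$ by Proposition~\ref{prop:Levinson}, Claim~\ref{cl:L2} yields $\|u\|_{L^2}^2\lesssim1+\|u'\|_{L^2}$. On the other hand, $|E(u)|\le1$ gives $\|u'\|_{L^2}^2\lesssim1+\|u\|_{L^2}^2$. These two inequalities prove the proposition.
\end{proof}

We use the following local theory, from \cite[Theorem~1.1 and the a priori estimate in its proof]{KP}; see also \cite{GKK}. For real $u_0\in H^2$, equation \eqref{eq:KK} has a solution in $C([-T,T];H^2)$, where $T$ depends only on $\|u_0\|_{H^2}$. It is unique in the class specified there and depends continuously on $u_0$. If $u_0\in H^\infty$, it belongs to $C([-T,T];H^\infty)$. If $u_0\in\mS$, then it belongs to $C^1([-T,T];\mS)$ by Appendix~\ref{app:decay}.

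\begin{theorem}\label{thm:bound}
Let $u_0\in H^2$ be real, with $\|u_0\|_{H^2}+\int_\R|x||u_0|\,dx\le R$. Then the solution of \eqref{eq:KK} with $u(0)=u_0$ is global, and
\[
\sup_{t\in\R}\|u(t)\|_{H^2}\le C(R)\,.
\]
\end{theorem}
\begin{proof}
First let $u_0\in\mS$ be non-resonant. By Lemma~\ref{lem:conserved} and Proposition~\ref{prop:Levinson}, $u(t)$ is non-resonant and $a(\cdot;u(t))=a(\cdot;u_0)$. By \eqref{eq:Bargmann} this function has at most $1+R/2$ zeros in $\Gamma$. By \eqref{eq:a-bound} they satisfy $|k|\le2\|u_0\|_{L^1}\lesssim R$. Proposition~\ref{prop:apriori} bounds $\|u(t)\|_{H^1}$ in terms of $R$, and then the conservation of $F$ bounds $\|u(t)\|_{H^2}$. Hence the solution is global.

A general $u_0$ is the limit in $H^2\cap L^1(|x|dx)$ of non-resonant elements of $\mS$. By continuous dependence, the bound holds on the maximal interval of existence of $u$. That interval is therefore $\R$.
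\end{proof}

\subsection{Orbital stability of multi-solitons and multi-breathers}
The following is our main result.
\begin{theorem}\label{thm:stability}
Let $N\ge0$, let $\bk^0\in\Gamma^N$ have distinct entries, and let $Q\in\mM(\bk^0)$. For every $R>0$ and $\epsilon>0$ there is $\delta>0$ with the following property. If $u_0\in H^2$ is real and
\[
\|u_0-Q\|_{H^1}\le\delta\,,\qquad\int_\R|x||u_0-Q|\,dx\le R\,,
\]
then the solution of \eqref{eq:KK} with $u(0)=u_0$ satisfies
\[
\sup_{t\in\R}\ \inf_{\bc}\|u(t)-Q_{\bk^0,\bc}\|_{H^1}\le\epsilon\,.
\]
\end{theorem}
\begin{remark}
For $Q=Q_K$, the conclusion is $\sup_t\inf_{y\in\R}\|u(t)-Q_K(\cdot-y)\|_{H^1}\le\epsilon$. For $N=0$, it is $\sup_t\|u(t)\|_{H^1}\le\epsilon$.
\end{remark}
\begin{proof}[Proof of Theorem~\ref{thm:stability}]
By the approximation used for Theorem~\ref{thm:bound}, we may assume that $u_0\in\mS$ is non-resonant. Below, $o(1)$ denotes a quantity which tends to $0$ with $\delta$, uniformly in $u_0$ and $t$.

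For every $\ell>0$ we have $\|u_0-Q\|_{L^1}\le\sqrt{2\ell}\,\delta+R/\ell$. Hence $\|u_0-Q\|_{L^1}=o(1)$, and
\begin{equation}\label{eq:close}
M(u_0)=M(Q)+o(1)\,,\qquad E(u_0)=E(Q)+o(1)\,.
\end{equation}
By Lemma~\ref{lem:removal}(2), the zeros of $a(\cdot;Q)$ in $\Sigma$ are $k_j^0$ and $\overline{k_j^0}$. They are simple and interior to $\Sigma$. By (J1) and Rouch\'e's theorem, $a(\cdot;u_0)$ has simple zeros $k_j=k_j^0+o(1)$ for $1\le j\le N$. Apart from their conjugates, all its other zeros have modulus $o(1)$. Lemma~\ref{lem:zeros} shows that $k_j\in\Gamma$. By Proposition~\ref{prop:Levinson} and \eqref{eq:Bargmann}, the number of zeros in $\Gamma$ is at most a number $n$ which depends only on $Q$ and $R$.

Fix $t$. By Lemma~\ref{lem:conserved}, $a(\cdot;u(t))=a(\cdot;u_0)$. Lemma~\ref{lem:removal} shows that $u(t)$ is a $\bk$-dressing of a non-resonant $b(t)\in\mS$. The function $a(\cdot;b(t))$ has at most $n$ zeros in $\Gamma$, and they have modulus $o(1)$. Apply \eqref{eq:ME} to the pairs $(u(t),b(t))$ and $(Q,0)$. Together with \eqref{eq:close} and the conservation of $M$ and $E$, this gives
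\[
M(b(t))=o(1)\,,\qquad E(b(t))=o(1)\,.
\]
Hence $\|b(t)\|_{H^1}=o(1)$ by Proposition~\ref{prop:apriori}. Proposition~\ref{prop:dress} now yields $\dist_{H^1}(u(t),\mM(\bk^0))=o(1)$.
\end{proof}

\subsection{Failure of asymptotic stability}
The conclusion of Theorem~\ref{thm:stability} cannot be improved to convergence to a soliton, even locally in space.
\begin{theorem}\label{thm:wobble}
For every $K>0$ and $\delta>0$ there is $u_0\in\mS$ with
\[
\|u_0-Q_K\|_{H^1}+\int_\R(1+|x|)|u_0-Q_K|\,dx\le\delta
\]
such that no sequence $u(t_m,\cdot+y_m)$, with $t_m,y_m\in\R$, converges in $L^2_{loc}$ to a soliton.
\end{theorem}
\begin{proof}
By Example~\ref{ex:1}, $Q_K=Q_{k^0,c}$ with $N=1$ and $\arg k^0=\pi/6$. Let $k\in\Gamma$ be close to $k^0$ with $\arg k>\pi/6$, and let $u_0=Q_{k,c}$. Remark~\ref{rem:cont} gives the required closeness. By Theorem~\ref{thm:stability} with $Q=u_0$, the solution stays in the $H^1$-closure of $\mM(k)$.

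A translation by $y$ multiplies $c$ by $e^{(k-k^\flat)y}$. So $\mM(k)$ consists of the translates of the set $\{Q_{k,c}\mid|c|=1\}$, which is compact in $H^1$. It follows that any $L^2_{loc}$-limit of $u(t_m,\cdot+y_m)$ is either $0$ or an element of $\mM(k)$. No element of $\mM(k)$ is a soliton, because by Lemma~\ref{lem:removal}(2) its function $a$ vanishes at $k$, while that of a soliton vanishes only where $|\arg k|=\pi/6$.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:Darboux}}\label{app:Darboux}
Let $(\Psi_0,\Psi_1,\Psi_2)=(\Psi,\Psi',\Psi^{[2]})$, $\chi_j=\Omega^{-1}\Psi_j$ and $\rho_j=\Psi^T\chi_j$. Write $\rho=\rho_0=(\log\det\Omega)'$. Then
\[
\rho'=2\rho_1-\rho^2\,,\qquad\chi_j'=\Omega^{-1}\Psi_j'-\rho_j\chi_0\,.
\]
The assumption on $\Omega$ gives
\begin{equation}\label{eq:Lyap}
\Omega^{-1}\Lambda+\Lambda\Omega^{-1}=\chi_0\chi_2^T-\chi_1\chi_1^T+\chi_2\chi_0^T\,.
\end{equation}
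Therefore $\Omega^{-1}\Lambda\Psi=-\Lambda\chi_0+\rho_2\chi_0-\rho_1\chi_1+\rho\chi_2$. Combining this with \eqref{eq:system}, we find that $(y_0,y_1,y_2)=(\chi_0,\chi_1,\chi_2)$ solves
\begin{equation}\label{eq:gauge}
y_0'=y_1-\rho y_0\,,\qquad y_1'=y_2-(u+\rho_1)y_0\,,\qquad y_2'=\mu y_0-(u+\rho_1)y_1+\rho y_2
\end{equation}
with $-\Lambda$ in place of $\mu$.

In the setting of (2), let
\[
(y_0,y_1,y_2)=(\phi-\chi_0^T\omega,\ \phi'-\chi_1^T\omega,\ \phi^{[2]}-\chi_2^T\omega)\,.
\]
The first two equations of \eqref{eq:gauge} follow by differentiation. The third follows by differentiation and the identity
\[
\chi_0^T\Lambda\omega=-\mu\chi_0^T\omega+\rho\phi^{[2]}-\rho_1\phi'+\rho_2\phi\,.
\]

For any solution of \eqref{eq:gauge}, the vector $(y_0,\ y_1-\rho y_0,\ y_2-\rho y_1+\frac12\rho^2y_0)$ solves \eqref{eq:system} with $\lambda=\mu$ and with the potential
\[
u+\rho_1+\rho'-\tfrac12\rho^2=u+\tfrac32\rho'=\tilde u\,.
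\]
This proves (2) and the first half of (1). The same change of variables preserves the bilinear form $y_0z_2-y_1z_1+y_2z_0$. Hence \eqref{eq:Lyap} gives the second half of (1).\qed

\section{Persistence of decay}\label{app:decay}
Let $u\in C([-T,T];H^\infty)$ solve \eqref{eq:KK} with $u(0)\in\mS$. Fix an integer $m\ge1$, and let $\theta=1/(2m)$. For $\ell\ge1$, put
\[
W=\frac{(1+x^2)^m}{1+\ell^{-1}(1+x^2)^m}\,.
\]
Uniformly in $\ell$, we have $|\pd_x^jW|\lesssim\min\{W,W^{1-\theta}\}$ for $1\le j\le5$. Let $I$ range over the intervals $[j,j+1]$ with $j\in\mathbb Z$, and let $W_I=\max_IW$. Integrating by parts in the linear term, we obtain
\[
\Bigl|\frac d{dt}\int Wu^2\,dx\Bigr|\lesssim\sum_I\Bigl(W_I^{1-\theta}\|u\|_{C^3(I)}^2+W_I\|u\|_{L^2(I)}\|u\|_{C^3(I)}^2\Bigr)\,.
\]
For large $s$, interpolation gives $\|u\|_{C^3(I)}\lesssim\|u\|_{L^2(I)}^{1-\theta}\|u\|_{H^s(I)}^\theta$. Since $\theta\le1/2$ and $u$ is bounded in $H^s$, Young's inequality bounds the right-hand side by $C(1+\int Wu^2\,dx)$.

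By Gronwall's inequality and the limit $\ell\to\infty$, the function $(1+x^2)^{m/2}u(t)$ is bounded in $L^2$ on $[-T,T]$. As $m$ is arbitrary, interpolation with $H^\infty$ gives $u\in C([-T,T];\mS)$. Equation \eqref{eq:KK} then gives $u\in C^1([-T,T];\mS)$.

\end{document}
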